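\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{defn*}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\id}{\mathrm{Id}}

\title{$\cc^0$-rigidity of Lagrangian submanifolds and\\
deformations of the zero section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, finite-dimensional proof of the theorem of Membrez and Opshtein
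that symplectic homeomorphisms preserve the area homomorphism and the Maslov class
of closed Lagrangian submanifolds. It consists in deforming the zero section of a
cotangent bundle by the symmetries of a Weinstein neighbourhood of another
Lagrangian, and applying Sikorav's generating functions to these deformations.
\end{abstract}

\section{Introduction}

This paper gives an elementary proof that the two classical invariants of a
Lagrangian submanifold, its area homomorphism and its Maslov class, are
$\cc^0$-rigid. The maps under consideration are the following.

\begin{defn*}
A homeomorphism $h:(M,\omega)\to(M',\omega')$ is \emph{symplectic} if some sequence
of symplectic diffeomorphisms $f_k:M\to M'$ converges to $h$ uniformly on compact sets.
\end{defn*}

When such a map sends a closed Lagrangian $L$ onto a smooth submanifold, this
submanifold is Lagrangian \cite{LS94,HLS15} (the argument is recalled in
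remark \ref{rem:lag}). One can therefore compare the invariants of $L$ and $h(L)$.
Let $\ca_L:H_2(M,L)\to\R$ be given by integration of $\omega$, and let
$\mu_L:\pi_2(M,L)\to\Z$ be the Maslov index.

\begin{thm}[Membrez--Opshtein \cite{MO}]\label{thm:main}
Let $L\subset M$ be a closed Lagrangian submanifold and $h:M\to M'$ a symplectic
homeomorphism such that $L':=h(L)$ is a smooth submanifold. Then $L'$ is Lagrangian,
and
\begin{itemize}
\item[a)] $\ca_{L'}\circ h_*=\ca_L$,
\item[b)] $\mu_{L'}\circ h_*=\mu_L$.
\end{itemize}
\end{thm}

For tori, part a) goes back to \cite{Sik89,BO}. In general, one views $f_k(L)$ as a
Lagrangian in $T^*L'$, and has to show that its Liouville class is small and that its
Maslov class is zero. Two ways of doing so are known. Membrez and Opshtein construct
punctured holomorphic discs in cotangent bundles and stretch the neck, which requires
Fredholm theory, transversality and the compactness theorem of symplectic field theory.
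The other way, which they also describe, goes through the general theory of closed exact
Lagrangians in cotangent bundles. The Liouville class is then bounded by the graph
selector of \cite{AOO}, which rests on \cite{Abo}; see \cite{ACLS}. The Maslov class
vanishes by the theorem of Kragh and Abouzaid \cite{Kra}. That theorem was reproved with
microlocal sheaves by Guillermou \cite{Gui}, and its proof was greatly simplified by
Husin and Kragh \cite{HK}, using Floer theory with coefficients in modules over chains
on the loop space.

We use neither holomorphic curves nor sheaves. As in \cite{MO}, we exploit the fact
that $f_k(L)$ has a Weinstein neighbourhood which contains $L'$, and reduce
theorem \ref{thm:main} to a statement in a cotangent bundle $\pi:T^*N\to N$. Here $N$ is
a closed connected Riemannian manifold, and $\ell^{\min}(\beta)$ is the least length of
a loop in a class $\beta\in H_1(N)$.

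\begin{thm}\label{thm:local}
Let $K\subset(T^*N,d\lambda)$ be a closed connected Lagrangian submanifold, and suppose
that the zero section lies in a Weinstein neighbourhood of $K$.
\begin{itemize}
\item[a)] If $\pi_*:H_1(K)\to H_1(N)$ is injective, then
$|\lambda(\beta)|\le \max_K|p|\cdot\ell^{\min}(\pi_*\beta)$ for all $\beta\in H_1(K)$.
\item[b)] The Maslov class of $K$ vanishes.
\end{itemize}
\end{thm}

This contains \cite[Theorem 3]{MO}. The general theory quoted above gives more, since it
needs no assumption on Weinstein neighbourhoods, but theorem \ref{thm:main} does not
require that generality.

If $K$ is Lagrangian isotopic to the zero section, both conclusions are classical, the
first one by a generating function argument of Paternain, Polterovich and Siburg
\cite{PPS}. The difficulty is that no such isotopy is available. In \cite{MO} it is
noted that the nearby Lagrangian conjecture would provide one; a counterexample to that
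conjecture has recently been announced \cite{OAI}.

Our observation is that one can leave $K$ alone and \emph{move the zero section
instead}. A Weinstein neighbourhood of $K$ is a piece of $T^*K$. Contracting its fibres
deforms $N$, through Lagrangian embeddings, into an arbitrarily small neighbourhood of
$K$. The classical bound applies to these embeddings and gives a) in the limit. Once
$N$ has been contracted, it can also be moved by the cotangent lift of any isotopy of
$K$. For b), we choose an isotopy which drags the finitely many points of $K$ in one
fibre of $\pi$ many times around a loop of nonzero Maslov index. The tangent planes of
the deformed zero section then arrive in that fibre after a large number of turns.
But a generating function always has a critical point of the expected Morse index, and
the corresponding plane has made fewer than $\dim N$ turns.

These two deformations appear to be new in this problem. The other ingredients are not.
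Fibre dilations were used to produce Lagrangian isotopies by Gromov \cite{Gro}, and
the link between Maslov and Morse indices is due to H\"ormander \cite{Hor} and Viterbo
\cite{Vit}. The idea that a nonzero Maslov class would shift degrees indefinitely along
a loop is also behind Abouzaid's appendix to \cite{Kra} and the proof in \cite{Gui}.
The one non-elementary input for theorem \ref{thm:local} is Sikorav's existence theorem
for generating functions, which is itself proved by a finite-dimensional construction.

\medskip
\noindent\textbf{Organisation of the paper.} In \S\ref{sec:def} we derive from
Sikorav's theorem two properties of deformations of the zero section.
In \S\ref{sec:rig} we reduce theorem \ref{thm:main} to theorem \ref{thm:local}, and
then prove the latter.

\medskip
\noindent\textbf{Notation.} Homology has integer coefficients.
\begin{itemize}
\item $N$ has dimension $n\ge1$ and is identified with the zero section of $T^*N$.
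Points of $T^*N$ are written $(x,p)$, and $\lambda=p\,dx$.
\item A \emph{Weinstein neighbourhood} of a closed Lagrangian $K$ is an open set
$W\supset K$ together with a symplectic identification of $W$ with an open disc bundle
in $T^*K$, equal to the identity on $K$.
\item $\rho:T^*K\to K$ is the projection, and $\delta_t$ is multiplication by $t$ in the
fibres of $T^*K$. For $t>0$, $\delta_t$ multiplies the symplectic form by $t$.
\end{itemize}

\section{Deformations of the zero section in cotangent bundles}\label{sec:def}

A \emph{deformation of the zero section} is a smooth path of Lagrangian embeddings
$j_s:N\to T^*N$, $s\in[0,1]$, such that $j_0$ is the inclusion. The embeddings need
not be exact.

The metric and its Levi-Civita connection identify $T_{(x,p)}T^*N$ with
$T_xN\otimes\C$, the horizontal vectors being real and the vertical ones imaginary.
Given a Lagrangian plane $P$ in this space, let $Z$ be the complex matrix which
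expresses a real basis of $P$ in an orthonormal basis of $T_xN$. It is invertible, and
the \emph{phase}
\[
(\det Z/|\det Z|)^2\in S^1
\]
depends only on $P$. For a path $P=(P_s)_{s\in[0,1]}$ of Lagrangian planes, the
\emph{winding number} $w(P)\in\R$ is the total increase of the argument of the phase,
divided by $2\pi$. The same definitions apply in $\C^n$. This section proves the
following statement, whose first part is contained in \cite{PPS}.

\begin{prop}\label{prop:def}
Let $(j_s)$ be a deformation of the zero section.
\begin{itemize}
\item[a)] For every smooth loop $\gamma:\R/\Z\to N$ of constant speed $\ell$,
\[
\Big|\int_\gamma j_1^*\lambda\Big|\le \ell\cdot\max_{j_1(N)}|p| .
\]
\item[b)] For every regular value $x$ of $\pi\circ j_1$ there is a point $z\in N$ such
that $\pi(j_1(z))=x$ and the path $P_s:=dj_s(T_zN)$ satisfies $|w(P)|<n$.
\end{itemize}
\end{prop}

Both parts come from restricting a generating function, to a loop for a) and to a point
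for b).

\subsection{Generating functions}

A smooth function $S(x,\xi)$ on $N\times\R^m$ \emph{generates} a Lagrangian submanifold
$\Lambda\subset T^*N$ if $0$ is a regular value of $\partial_\xi S$ and
$(x,\xi)\mapsto(x,\partial_xS)$ is a diffeomorphism from $\{\partial_\xi S=0\}$ onto
$\Lambda$. We use Sikorav's theorem in its usual one-parameter form
\cite{LS85,Sik87,The}.

\begin{theorem}[Sikorav]\label{thm:gf}
Let $(\varphi_s)_{s\in[0,1]}$ be a compactly supported Hamiltonian isotopy of $T^*N$
with $\varphi_0=\id$. There are a nondegenerate quadratic form $Q$ on some $\R^m$ and a
smooth family of functions $S_s:N\times\R^m\to\R$ such that $S_s$ generates
$\varphi_s(N)$ and $\partial_\xi(S_s-Q)$ is bounded on $[0,1]\times N\times\R^m$.
\end{theorem}

We combine it with a standard fact of Morse theory.

\begin{lemma}\label{le:morse}
Let $X$ be a nonempty closed manifold, possibly a point, and $F:X\times\R^m\to\R$ a
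smooth function with $\partial_\xi(F-Q)$ bounded. Then $F$ has a critical point. If $F$
is Morse, it has one of index $\ind Q$.
\end{lemma}

\begin{proof}
Write $Q=|\xi_+|^2-|\xi_-|^2$. For large $r$, the field $-\nabla F$ enters the block
$X\times\{|\xi_+|\le r,\ |\xi_-|\le r\}$ along $|\xi_+|=r$ and leaves it along
$|\xi_-|=r$. The homology of the block relative to its exit set is $H_{*-\ind Q}(X)$,
which is nonzero in degree $\ind Q$. The Morse inequalities give both claims.
\end{proof}

Now let $(j_s)$ be a deformation of the zero section. The $1$-forms
$\alpha_s:=j_s^*\lambda$ on $N$ are closed, and $\alpha_0=0$. Compose $j_s$ with the
symplectic translation $(x,p)\mapsto(x,p-\alpha_s(x))$. The resulting embedding pulls
$\lambda$ back to $\alpha_s-(\pi\circ j_s)^*\alpha_s$, which is exact because
$\pi\circ j_s$ is homotopic to the identity. An isotopy of closed exact Lagrangians is
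induced by a compactly supported Hamiltonian isotopy, so theorem \ref{thm:gf} gives
functions $S_s$ with
\begin{equation}\label{eq:gf}
j_s(N)=\big\{\,\big(x,\ \alpha_s(x)+\partial_xS_s(x,\xi)\big)\ \big|\
\partial_\xi S_s(x,\xi)=0\,\big\}.
\end{equation}

\subsection{A bound on winding numbers}

The next lemma is a rough form of the relation between Maslov and Morse indices
\cite{Hor,Vit}.

\begin{lemma}\label{le:wind}
Let $A_s,B_s,C_s$ be continuous paths of real matrices of sizes $n\times n$,
$m\times n$, $m\times m$, with $A_s$ and $C_s$ symmetric and $(B_s\ \,C_s)$ of rank $m$.
Consider the Lagrangian planes
\begin{equation}\label{eq:plane}
P_s=\{\,v+i(A_sv+B_s^T\zeta)\ |\ (v,\zeta)\in\R^n\times\R^m,\ B_sv+C_s\zeta=0\,\}
\subset\C^n .
\end{equation}
If $C_0$ and $C_1$ are invertible and have the same index, then $|w(P)|<n$.
\end{lemma}

\begin{proof}
Omitting the parameter $s$, put
\[
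G=\begin{pmatrix}A-iI&B^T\\ B&C\end{pmatrix}.
\]
Take a real basis of $\R^{n+m}$ whose first $n$ vectors span $\ker(B\ \,C)$. The images
of its vectors under $G$ form a block triangular matrix. One diagonal block is $-iZ$,
where the columns of $Z$ are a basis of $P$, and the other is real and invertible. Hence
$\det G\ne0$, and the phase of $P$ is $(-1)^n(\det G/|\det G|)^2$.

The matrix $G$ is the sum of a real symmetric matrix and $-i$ times an orthogonal
projection, so its eigenvalues lie in $\{\operatorname{Im}\le0\}\setminus\{0\}$. For any
matrix with this property, let $\Theta$ be the sum of the arguments of the eigenvalues,
taken in $[-\pi,0]$. This is a continuous determination of $\arg\det$, so
\[
\pi\, w(P)=\Theta(G_1)-\Theta(G_0).
\]
When $C$ is invertible, $\det G=\det C\cdot\det(T-iI)$ with $T=A-B^TC^{-1}B$. Thus
$\Theta(G)-\Theta(C)-\Theta(T-iI)$ lies in $2\pi\Z$. It is continuous in $B$ and vanishes
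for $B=0$, so it is zero. Finally $\Theta(C)=-\pi\ind C$, and
$\Theta(T-iI)\in(-n\pi,0)$ since $T$ is real symmetric. Apply this for $s=0$ and $s=1$.
\end{proof}

\begin{corollary}\label{cor:wind}
Let $P,P'$ be paths of Lagrangian planes along the same path in $T^*N$. If $P_s$ is
transverse to $P'_s$ for all $s$, then $|w(P)-w(P')|<n$.
\end{corollary}

\begin{proof}
An orthonormal frame along the path brings us to $\C^n$. Apply a path of unitary maps
sending $P'_s$ to $i\R^n$; it changes both winding numbers by the same amount. Now
$w(P')=0$ and $P_s$ is the graph of a symmetric matrix, which is the case $m=0$ of the
lemma.
\end{proof}

\subsection{Proof of proposition \ref{prop:def}}

a) Put $a=\int_\gamma\alpha_1$ and write $\gamma^*\alpha_1=a\,d\theta+d\eta$ with
$\eta:\R/\Z\to\R$. By lemma \ref{le:morse}, the function
$S_1(\gamma(\theta),\xi)+\eta(\theta)$ has a critical point $(\theta,\xi)$. By
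\eqref{eq:gf}, the covector $p=\alpha_1(\gamma(\theta))+\partial_xS_1(\gamma(\theta),\xi)$
belongs to $j_1(N)$, and
\[
p(\dot\gamma(\theta))=a+\eta'(\theta)+\partial_xS_1(\dot\gamma(\theta))=a .
\]
Hence $|a|\le\ell\,|p|$.

b) Given $z\in N$, let $(x_s,\xi_s)$ be the continuous path which corresponds to
$j_s(z)$ in \eqref{eq:gf}. Use normal coordinates centred at $x_s$, defined by a
continuous orthonormal frame. Differentiating \eqref{eq:gf} shows that $P_s=dj_s(T_zN)$
has the form \eqref{eq:plane}, with
\[
A_s=\partial_x\alpha_s+\partial_x^2S_s,\qquad B_s=\partial_x\partial_\xi S_s,\qquad
C_s=\partial_\xi^2S_s
\]
evaluated at $(x_s,\xi_s)$. The rank condition holds because $0$ is a regular value of
$\partial_\xi S_s$. Moreover $C_s$ is invertible exactly when $P_s$ is transverse to
the fibre.

The zero section meets each fibre once and transversally. So $S_0(x_0,\cdot)$ has a
single critical point, which is nondegenerate, and $\ind C_0=\ind Q$ by lemma
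\ref{le:morse}. This holds for every $z$. Since $x$ is a regular value of
$\pi\circ j_1$, the function $S_1(x,\cdot)$ is Morse, and it has a critical point of
index $\ind Q$. Choose $z$ so that $j_1(z)$ corresponds to this critical point. Then
$\ind C_1=\ind C_0$, and lemma \ref{le:wind} applies. \qed

\section{Rigidity of areas and of Maslov indices}\label{sec:rig}

\subsection{Maslov classes}

For a disc $u$ with boundary on a Lagrangian $L\subset M$, trivialise $u^*TM$
symplectically. Then $\mu_L([u])$ is the winding number of the loop of planes $TL$
along the boundary. For a Lagrangian $K\subset T^*N$, the \emph{Maslov class}
$m_K\in H^1(K;\Z)$ assigns to a loop the winding number of $TK$ along it. The vertical
distribution has constant phase, so this is the usual index of $TK$ relative to the
vertical. Only the equality or vanishing of indices matters below, so sign conventions
play no role.

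\subsection{Reduction to the cotangent bundle}\label{sec:red}

\begin{proof}[Proof of theorem \ref{thm:main}]
That $L'$ is Lagrangian is known, see remark \ref{rem:lag}. We take $L$ connected; in
general one applies theorem \ref{thm:local} to each component and the rest is unchanged.
Fix a metric on $L'$ and a Weinstein neighbourhood $U'$ of $L'$, viewed in $T^*L'$. Let
$U$ be a relatively compact Weinstein neighbourhood of $L$ with
$h(\overline U)\subset U'$, and let $O$ be a connected open neighbourhood of $L'$ with
compact closure in $h(U)$. For large $k$,
\[
f_k(\overline U)\subset U',\qquad f_k(L)\subset O,\qquad f_k(\partial U)\cap O=\emptyset .
\]
The connected set $O$ meets $f_k(U)$ but not its boundary, so $O\subset f_k(U)$. Thus
$f_k(U)$ is a Weinstein neighbourhood of $K_k:=f_k(L)\subset T^*L'$ which contains the
zero section. Moreover $\eps_k:=\max_{K_k}|p|$ tends to $0$, and for large $k$ the map
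$\pi\circ f_k:L\to L'$ is homotopic to the homeomorphism $h|_L$.
Theorem \ref{thm:local} therefore gives
\begin{equation}\label{eq:local}
|\lambda(f_{k*}\beta)|\le\eps_k\,\ell^{\min}(h_*\beta)\quad\text{for all }\beta\in H_1(L),
\qquad\text{and}\qquad m_{K_k}=0 .
\end{equation}

Let $u:(\Sigma,\partial\Sigma)\to(M,L)$ be a smooth map from a compact oriented surface;
every class in $H_2(M,L)$ is represented in this way. Extend $f_k\circ u$ to a map $u_k$
with boundary on $L'$ by attaching the cylinders
\[
\partial\Sigma\times[0,1]\to U',\qquad(\theta,t)\mapsto(1-t)\,f_k(u(\theta)).
\]
The maps $u_k$ converge uniformly to $h\circ u$, extended constantly along the collar.
For large $k$ they are therefore homotopic to it as maps into $(M',L')$.

a) Put $\beta=u_*[\partial\Sigma]$. Since $f_k$ is symplectic, Stokes' formula on the
cylinders gives
\[
\ca_{L'}(h_*[u])=\ca_L([u])-\lambda(f_{k*}\beta).
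\]
The last term tends to $0$ by \eqref{eq:local}.

b) Let $\Sigma$ be a disc and trivialise $u_k^*TM'$. The loop $TK_k$ at one end of the
cylinder has index $\mu_L([u])$, because $f_k$ is symplectic. The loop $TL'$ at the
other end has index $\mu_{L'}(h_*[u])$. The vertical distribution of $T^*L'$ is defined
along the whole cylinder, so it has the same index at both ends. Relative to it, both
loops have index zero, the first one by \eqref{eq:local}. Hence the two indices agree.
\end{proof}

\begin{rem}\label{rem:lag}
The proof by Laudenbach and Sikorav that $L'$ is Lagrangian needs no holomorphic curves
here either. They show by a soft argument \cite{LS94} that a closed connected
non-Lagrangian submanifold of half dimension, whose normal bundle has a nowhere
vanishing section, admits a nowhere tangent Hamiltonian vector field. If $L'$ were not
Lagrangian, this would apply to $L'\times S^1\subset M'\times T^*S^1$. Take $U$ and $O$
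as above; the inclusion $O\subset f_k(U)$ did not use $U'$. After a cut-off, we would
get a Hamiltonian isotopy with compact support in $O\times T^*S^1$ which displaces
$L'\times S^1$, hence also $f_k(L)\times S^1$ for large $k$. Its conjugate by
$f_k\times\id$ would displace the zero section of $T^*(L\times S^1)$, contradicting
theorem \ref{thm:gf} and lemma \ref{le:morse}.
\end{rem}

\subsection{Proof of theorem \ref{thm:local}.a)}

Let $W$ be a Weinstein neighbourhood of $K$ which contains $N$. We regard it as an open
subset of both $T^*N$ and $T^*K$. The maps
\[
\delta_t|_N:N\to W\subset T^*N,\qquad t\in(0,1],
\]
are Lagrangian embeddings, and the one with $t=1$ is the zero section. So proposition
\ref{prop:def}.a) applies to each of them. As $t\to0$ they converge smoothly to
$\rho|_N:N\to K$. In the limit, for every loop $\gamma$ in $N$ of constant speed $\ell$,
\[
\Big|\int_{\rho\circ\gamma}\lambda\Big|\le\ell\cdot\max_K|p| .
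\]
Take for $\gamma$ a shortest loop in the class $\pi_*\beta$. The maps
$\pi\circ\delta_t|_N$ form a homotopy between the identity and $\pi\circ\rho|_N$, so
$\pi_*[\rho\circ\gamma]=\pi_*\beta$. By injectivity $[\rho\circ\gamma]=\beta$, and the
inequality follows. \qed

\subsection{Proof of theorem \ref{thm:local}.b)}

Keep $W$ as above, and let $V$ be the Lagrangian distribution on $W$ tangent to the
fibres of $\rho$. Its phase, computed in $T^*N$, is a map $W\to S^1$. Let $\nu$ be the
pull-back of the angular form of total mass $1$. Thus $\nu$ is closed, and
$\int_c\nu$ is the winding number of $V$ along any path $c$. Along $K$, the distribution
$V$ is transverse to $TK$. Corollary \ref{cor:wind}, applied to all multiples of a loop,
shows that $\nu|_K$ represents $m_K$.

Suppose that $m_K\neq0$. Fix a closed disc subbundle $D\subset W$ containing $N$. Write
$\nu=\rho^*(\nu|_K)+dF$ on $W$, and put $R=3n+\max_DF-\min_DF$. Then for every path $c$
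in $D$,
\begin{equation}\label{eq:R}
\int_{\rho\circ c}\nu>R\quad\Longrightarrow\quad\int_c\nu>3n .
\end{equation}

\paragraph{Step 1: an isotopy of $K$.}
Let $x_*$ be a regular value of $\pi|_K$, so that $Y=K\cap\pi^{-1}(x_*)$ is finite.
There is an isotopy $(\psi_s)_{s\in[0,1]}$ of $K$, starting at the identity, under which
each point of $Y$ travels along a loop with $\int\nu>R$. Indeed, if $n=1$, rotate the
circle $K$ by many full turns. If $n\ge2$, each $y\in Y$ is the base point of a loop
with $\int\nu>R$ which avoids $Y\setminus\{y\}$. Push $y$ along this loop by an isotopy
supported away from $Y\setminus\{y\}$, and do so for the points of $Y$ one after
another. After reparametrising, we may assume that $\psi_s=\id$ for $s\le\frac12$.

Consider the compact set
\[
E=\Big\{\,z\in N\ \Big|\ \int_{s\mapsto\psi_s(\rho(z))}\nu\le R\,\Big\}.
\]
By construction $\rho(E)$ misses $Y$, and $\psi_1(Y)=Y$. Hence
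\begin{equation}\label{eq:E}
x_*\notin\pi\circ\psi_1\circ\rho\,(E).
\end{equation}

\paragraph{Step 2: a deformation of the zero section.}
Let $\Psi_s:T^*K\to T^*K$ be the cotangent lift of $\psi_s$. Choose a smooth function
$\chi:[0,1]\to[0,1]$ with $\chi(0)=1$ and $\chi=0$ on $[\frac12,1]$. For $t\in(0,1)$,
put
\[
\Phi_s=\delta_{t+(1-t)\chi(s)}\circ\Psi_s,\qquad j_s=\Phi_s|_N .
\]
In words, we first contract by the factor $t$ and then follow the isotopy. The maps
$\Phi_s$ are conformally symplectic, $\Phi_0=\id$, and $\rho\circ\Phi_s=\psi_s\circ\rho$.
If $t$ is small, then $j_s(N)\subset D$ for all $s$, so $(j_s)$ is a deformation of the
zero section of $T^*N$.

As $t\to0$, the map $j_1$ converges uniformly to $\psi_1\circ\rho|_N$. By \eqref{eq:E}
we can fix $t$ so small that the compact set $\pi(j_1(E))$ misses $x_*$. By Sard's
theorem, $\pi\circ j_1$ has a regular value outside this set. Proposition
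\ref{prop:def}.b) then provides a point $z\in N\setminus E$ such that the path
$P_s=d\Phi_s(T_zN)$ satisfies $|w(P)|<n$.

\paragraph{Step 3: the contradiction.}
Let $c(s)=\Phi_s(z)$. Choose a Lagrangian plane at $z$ which is transverse to both
$T_zN$ and $V_z$, and let $P'_s$ be its image under $d\Phi_s$. Since $\Phi_s$ maps fibres
of $\rho$ to fibres of $\rho$, the Lagrangian plane $P'_s$ is transverse to both $P_s$
and $V_{c(s)}$. Applying corollary \ref{cor:wind} twice, we get
\[
\int_c\nu<w(P')+n<w(P)+2n<3n .
\]
On the other hand $\rho(c(s))=\psi_s(\rho(z))$ and $z\notin E$, so $\int_c\nu>3n$ by
\eqref{eq:R}. This contradiction shows that $m_K=0$. \qed

\end{document}
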